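\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimL}{\dim_{\mathrm L}}
\newcommand{\dimML}{\dim_{\mathrm{ML}}}
\newcommand{\dimlB}{\underline{\dim}_{\mathrm B}}
\newcommand{\dimuB}{\overline{\dim}_{\mathrm B}}
\newcommand{\dimMB}{\underline{\dim}_{\mathrm{MB}}}

\title[Jointly attainable spectra]{Jointly attainable forms of lower, modified lower, and Assouad spectra}
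\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine exactly which triples of functions occur as the lower spectrum, modified lower spectrum, and Assouad spectrum of a single subset of $\R^d$. This contains the separate classifications of lower spectra and of Assouad spectra, and answers two questions of Banaji, Chen, Rutar, and Wang.

For each such triple, we also determine all possible simultaneous values of the lower, modified lower, Hausdorff, modified lower box, packing, lower box, upper box, and Assouad dimensions of a compact set with these spectra.
\end{abstract}
\maketitle

\section{Introduction}
Fix $d\in\mathbb N$ and let $F\subset\R^d$ be non-empty. For $x\in F$ and $v\le u$, write
\[
\beta_F(x;u,v)=\log N_{2^{-u}}\bigl(F\cap B(x,2^{-v})\bigr),
\]
where $N_r$ is the covering number by closed balls of radius $r$ and $\log=\log_2$. Fraser and Yu \cite{FY} introduced three spectra which describe the growth of this quantity: the \emph{lower spectrum}, the \emph{modified lower spectrum}, and the \emph{Assouad spectrum}. We work with the normalized versions, given for $0<\theta<1$ by
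\begin{align*}
L_F(\theta)&=(1-\theta)\dimL^\theta F=\liminf_{u\to\infty}u^{-1}\inf_{x\in F}\beta_F(x;u,\theta u),\\
M_F(\theta)&=(1-\theta)\dimML^\theta F=\sup\{L_Y(\theta):\varnothing\ne Y\subset F\},\\
A_F(\theta)&=(1-\theta)\dimA^\theta F=\limsup_{u\to\infty}u^{-1}\sup_{x\in F}\beta_F(x;u,\theta u).
\end{align*}
See \cite{Fra} for background.

Two of these spectra have been classified individually. Rutar \cite{Rut} found all possible functions $A_F$, and Orgov\'anyi and Rutar \cite{OR} gave another proof using two-scale branching functions. Banaji, Chen, Rutar, and Wang \cite[Theorem~A]{BCRW} then showed that the possible functions $L_F$ form the set $\mathcal H(d)$ of all $\varphi\colon(0,1)\to[0,d]$ with
\begin{equation}\label{e:H}
\varphi(\theta)\le\varphi(\lambda\theta)-\theta\varphi(\lambda)\le(1-\theta)d\qquad(0<\lambda,\theta<1).
\end{equation}
In \cite[\S1.3]{BCRW} they ask whether certain joint inequalities characterize the pairs $(L_F,A_F)$. They also ask for a classification of the modified lower spectrum and its monotone variant. We answer both questions by classifying all three spectra at once, together with eight notions of dimension.

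\subsection{Joint classification of the spectra}
We start with pairs.
\begin{definition}
A pair of functions $L,A\colon(0,1)\to[0,d]$ is \emph{admissible} if $A$ is decreasing and, for all $\lambda,\theta\in(0,1)$, we have $A(\theta)\le d(1-\theta)$ and
\begin{equation}\label{e:adm}
L(\theta)\le L(\lambda\theta)-\theta L(\lambda)\le A(\theta),\qquad
L(\theta)\le A(\lambda\theta)-\theta A(\lambda)\le A(\theta).
\end{equation}
\end{definition}
These conditions are equivalent to the ones proposed in \cite{BCRW}. Monotonicity is meant in the weak sense throughout.
\begin{itheorem}\label{t:pair}
Let $L,A\colon(0,1)\to[0,d]$. There is a set $F\subset\R^d$ with $(L_F,A_F)=(L,A)$ if and only if $(L,A)$ is admissible. In this case $F$ can be chosen compact and with $M_F=L$.
\end{itheorem}
The case $A(\theta)=d(1-\theta)$ gives the classification in \cite{BCRW}, and the case $L=0$ gives the one in \cite{Rut}. For the modified lower spectrum a different inequality appears.
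\begin{itheorem}\label{t:mod}
For $M\colon(0,1)\to[0,d]$ the following are equivalent.
\begin{enumerate}
\item There is a set $F\subset\R^d$ with $M_F=M$.
\item $M$ is the pointwise supremum of a non-empty subset of $\mathcal H(d)$.
\item $M$ is decreasing, and for all $0<\theta\le\lambda<1$ and all integers $n\ge0$,
\begin{equation}\label{e:mod}
M(\lambda\theta^n)\ge\frac{1-\theta^n}{1-\theta}M(\theta)+\theta^n\Bigl(d-\frac\lambda\theta\bigl(d-M(\theta)\bigr)\Bigr).
\end{equation}
\end{enumerate}
\end{itheorem}
This class is strictly larger than $\mathcal H(d)$; see Example~\ref{x:strict}.

To treat all three spectra, we must describe how $A_F$ constrains the subsets of $F$. Given $A$, $\theta\in(0,1)$ and $\tau\ge0$, define for $x,y>0$
\[
\gamma_{\theta,\tau}(x,y)=\begin{cases}-xA(y/x)&:y<x,\\0&:x\le y<x/\theta,\\ \tau x/\theta&:x/\theta\le y,\end{cases}
\qquad
W_{\theta,\tau}(x,y)=\sup\sum_{i=1}^n\gamma_{\theta,\tau}(x_{i-1},x_i).
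\]
The supremum is over all \emph{chains} from $x$ to $y$, meaning finite sequences $x=x_0,x_1,\dots,x_n=y$ with every $x_i\ge\min\{x,y\}$. Informally, if $L_Y(\theta)\ge\tau$ and $A_Y\le A$, then $\gamma_{\theta,\tau}(x,y)$ is a lower bound for the change in the logarithmic covering number of a ball in $Y$ when the resolution moves from $2^{-x}$ to $2^{-y}$. For $0<\lambda<1$, put
\[
L_{\theta,\tau}(\lambda)=W_{\theta,\tau}(\lambda,1),\qquad A_{\theta,\tau}(\lambda)=-W_{\theta,\tau}(1,\lambda).
\]
When $M$ is also given, we abbreviate $L_\theta=L_{\theta,M(\theta)}$ and $A_\theta=A_{\theta,M(\theta)}$.
\begin{definition}
A triple of functions $L,M,A\colon(0,1)\to[0,d]$ is \emph{admissible} if $(L,A)$ is admissible, $L\le M$, and $L_\theta\le M$ for every $\theta\in(0,1)$.
\end{definition}
The last condition is a family of linear inequalities in $M$ and $A$, one for each chain.
\begin{itheorem}\label{t:triple}
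There is a set $F\subset\R^d$ with $(L_F,M_F,A_F)=(L,M,A)$ if and only if $(L,M,A)$ is admissible. In this case $F$ can be chosen compact.
\end{itheorem}

\subsection{Prescribing the dimensions}
Our main result also specifies the dimensions of $F$. Recall that the lower dimension $\dimL F$ is the supremum of those $s$ for which $\beta_F(x;u,v)\ge s(u-v)-O(1)$ uniformly in $x\in F$ and $0\le v\le u$. The Assouad dimension $\dimA F$ is defined dually, and $\dimML F=\sup_{\varnothing\ne Y\subset F}\dimL Y$. The modified lower box dimension $\dimMB F$ is the infimum of $\sup_i\dimlB E_i$ over countable covers of $F$ by bounded sets $E_i$. For the Hausdorff, packing and box dimensions, see \cite{Fal,Mat}.

The functions in an admissible triple are decreasing, and we define their values at $0$ and $1$ by taking limits. Moreover, each pair $(L_\theta,A_\theta)$ is admissible (Lemma~\ref{l:chain}). For an admissible pair $(L,A)$ and $0<\theta<\lambda\le1$, let
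\[
H_{\theta,\lambda}(L,A)=\min_{\theta\le\kappa\le\lambda}\frac1\kappa\Bigl(\frac{\theta}{\lambda-\theta}\bigl(L(\theta)-A(\lambda)\bigr)_++\bigl(L(\theta)-A(\kappa)\bigr)_+\Bigr),
\]
and let $H(L,A)$ be the supremum of $H_{\theta,\lambda}(L,A)$ over all such $\theta$ and $\lambda$.
\begin{itheorem}\label{t:all}
Let $(L,M,A)$ be admissible and let $l,m,h,c,p,b,\bar b,\alpha\in[0,d]$. There is a compact set $F\subset\R^d$ with $(L_F,M_F,A_F)=(L,M,A)$ and
\begin{align*}
\dimL F&=l,&\dimML F&=m,&\dimH F&=h,&\dimMB F&=c,\\
\dimP F&=p,&\dimlB F&=b,&\dimuB F&=\bar b,&\dimA F&=\alpha
\end{align*}
if and only if the following hold for all $\theta\in(0,1)$:
\begin{gather}
l\le m,\qquad l(1-\theta)\le L(\theta),\qquad m(1-\theta)\le M(\theta),\qquad A(\theta)\le\alpha(1-\theta),\label{e:D1}\\
M(0)\le c\le\min\{p,b\},\qquad\max\{p,b\}\le\bar b=A(0),\label{e:D2}\\
H(L_\theta,A_\theta)\le h\le M(\theta)+\theta p.\label{e:D3}
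\end{gather}
\end{itheorem}
Mitchell and Olsen \cite{MO} prescribed the last six of these dimensions for subsets of $[0,1]$, without the spectra. The least obvious condition is \eqref{e:D3}. The lower spectrum can exceed the Hausdorff dimension, as it does for some self-affine carpets \cite{FY2}, and \eqref{e:D3} gives the exact extent to which this is possible. For instance, using only $H_{\theta,1}$ and $A_\theta(\kappa)\le d(1-\kappa)$, every compact $F\subset\R^d$ with $\dimML^\theta F=s$ satisfies
\[
\frac{d\theta s}{d-(1-\theta)s}\le\dimH F\le(1-\theta)s+\theta\dimP F.
\]

The proofs are arranged as follows. Necessity is shown in \S\ref{s:nec}. For sufficiency we take two ideas from \cite{BCRW,OR}: a spectrum $\varphi$ is converted into the two-scale function $u\varphi(v/u)$, and uniformly branching pieces are attached along a sequence of scales. As noted in \cite[\S1.3]{BCRW}, this does not control $M_F$, because a single piece may have a larger lower spectrum than the union. We therefore use pieces which last for only finitely many scales, and restart the construction everywhere along them. In \S\ref{s:tree} we describe this procedure on trees and show how to realize a tree in $\R^d$. Theorems~\ref{t:pair}, \ref{t:triple} and \ref{t:all} are completed in \S\ref{s:suff}, and Theorem~\ref{t:mod} is deduced in \S\ref{s:add}.

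\subsection{Additional classification results}
Two further results are proved in \S\ref{s:add}. The monotone lower spectrum satisfies $\underline{\dim}_{\mathrm L}^\theta F=\inf_{0<\lambda\le\theta}\dimL^\lambda F$; see \cite[Appendix~A]{BCRW}. Its modified version is $\underline{\dim}_{\mathrm{ML}}^\theta F=\sup_{\varnothing\ne Y\subset F}\underline{\dim}_{\mathrm L}^\theta Y$. Here passing to subsets produces no new functions.
\begin{icorollary}\label{c:mono}
Let $M\colon(0,1)\to[0,d]$. There is a set $F\subset\R^d$ with $(1-\theta)\underline{\dim}_{\mathrm{ML}}^\theta F=M(\theta)$ for all $\theta$ if and only if $M(\theta)/(1-\theta)$ is decreasing and $M$ satisfies the second inequality in \eqref{e:H}.
\end{icorollary}
We also treat the \emph{uniform} sets of \cite[\S4.1]{BCRW}, for which $\beta_F(x;u,v)$ is independent of $x$ up to an error $o(u)$.
\begin{itheorem}\label{t:unif}
There is a uniform set $F\subset\R^d$ with $(L_F,A_F)=(L,A)$ if and only if $(L,A)$ is admissible and, for all $\lambda,\theta\in(0,1)$,
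\begin{equation}\label{e:unif}
L(\lambda\theta)\le L(\theta)+\theta A(\lambda),\qquad A(\theta)+\theta L(\lambda)\le A(\lambda\theta).
\end{equation}
\end{itheorem}

\subsection{Further research}
When $A(\theta)=d(1-\theta)$, the inequalities indexed by chains reduce to monotonicity and \eqref{e:mod}. We do not know whether there is a similarly short list for general $A$. It would also be interesting to add the intermediate dimensions to Theorem~\ref{t:all}.

\section{Necessary conditions}\label{s:nec}
All quantities under consideration are bi-Lipschitz invariant, so we use the supremum norm on $\R^d$. We need two facts from \cite[\S3]{FY}: the functions $L_F$ and $A_F$ are continuous on $(0,1)$, and $A_F(\theta)\to\dimuB F$ as $\theta\to0$ if $F$ is bounded.

\subsection{Admissible pairs}
For $\varphi\colon[0,1]\to\R$ and $0\le v\le u$, write $\hat\varphi(u,v)=u\varphi(v/u)$, with $\hat\varphi(0,0)=0$.
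\begin{lemma}\label{l:basic}
Let $(L,A)$ be admissible. Then $A$ is $d$-Lipschitz, and $L$ is decreasing and $(d/\delta)$-Lipschitz on $[\delta,1)$ for each $\delta>0$. Both extend continuously to $[0,1]$ and vanish at $1$. For $0\le v\le w\le u$ and $\varphi\in\{L,A\}$,
\begin{gather}
\hat L(u,w)\le\hat\varphi(u,v)-\hat\varphi(w,v)\le\hat A(u,w),\label{e:hat}\\
\hat L(u,w)\le L(0)(u-w)\le A(0)(u-w)\le\hat A(u,w).\label{e:lin}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{e:adm}, $L$ is decreasing, $L\le A$, and
\[
A(\lambda\theta)-A(\theta)\le d\theta(1-\lambda),\qquad L(\lambda\theta)-L(\lambda)\le d(1-\theta).
\]
This gives the regularity claims. Taking $\theta=w/u$ and $\lambda=v/w$ in \eqref{e:adm} gives \eqref{e:hat}, with the degenerate cases following by continuity. The case $v=0$ gives \eqref{e:lin}.
\end{proof}
The next lemma is stated in \cite[\S1.3]{BCRW}; we supply a proof.
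\begin{lemma}\label{l:pair}
For every non-empty $F\subset\R^d$, the pair $(L_F,A_F)$ is admissible.
\end{lemma}
\begin{proof}
Clearly $A_F$ is decreasing and $A_F(\theta)\le d(1-\theta)$. Let $x\in F$ and $v\le w\le u$, and let $P$ be a maximal $2^{-w}$-separated subset of $F\cap B(x,2^{-v})$. Then $\log\#P=\beta_F(x;w,v)+O(1)$. The balls $B(y,2^{-w})$ with $y\in P$ cover $F\cap B(x,2^{-v})$ and lie in $B(x,2^{1-v})$, and a ball of radius $2^{-u}$ meets $O(1)$ of them. Hence
\begin{align*}
\beta_F(x;u,v)&\le\beta_F(x;w,v)+\sup_{y\in F}\beta_F(y;u,w)+O(1),\\
\beta_F(x;u,v-1)&\ge\beta_F(x;w,v)+\inf_{y\in F}\beta_F(y;u,w)-O(1).
\end{align*}
Put $w=\theta u$ and $v=\lambda\theta u$, and divide by $u$. Taking the infimum over $x$ and the lower limit in $u$ gives the first half of \eqref{e:adm}. Taking the supremum and the upper limit gives the second half. The shift from $v$ to $v-1$ does not affect the limits, since $\beta_F$ is monotone in $v$ and the spectra are continuous.
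\end{proof}

\subsection{Extremal pairs}
The functions defined by chains solve an extremal problem.
\begin{lemma}\label{l:chain}
Let $(L,A)$ be admissible, $\theta\in(0,1)$ and $\tau\ge0$. Then $L_{\theta,\tau}(\theta)\ge\tau$ and $A_{\theta,\tau}\le A$. Moreover:
\begin{enumerate}
\item If $(L',A')$ is admissible with $L'(\theta)\ge\tau$ and $A'\le A$, then $L_{\theta,\tau}\le L'$ and $A'\le A_{\theta,\tau}$.
\item If $L_{\theta,\tau}$ is finite on $(0,1)$, then $(L_{\theta,\tau},A_{\theta,\tau})$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the subscripts from $\gamma$ and $W$; both are homogeneous of degree $1$. Since $W\ge\gamma$, we have $L_{\theta,\tau}\ge0$, $L_{\theta,\tau}(\theta)\ge\tau$ and $A_{\theta,\tau}\le A$.

For (i), fix $\lambda\in(0,1)$ and $\varphi\in\{L',A'\}$, and let $G(x)=\hat\varphi(x,\lambda)$ for $x\ge\lambda$. By \eqref{e:hat}, $G$ is increasing, $G(x/\theta)-G(x)\ge\tau x/\theta$, and $G(x)-G(y)\le xA(y/x)$ when $y<x$. Thus $\gamma(x,y)\le G(y)-G(x)$ for all $x,y\ge\lambda$. Summing along chains gives $W(\lambda,1)\le\varphi(\lambda)\le-W(1,\lambda)$.

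For (ii), concatenation of chains gives
\begin{equation}\label{e:concat}
W(x,z)\ge W(x,y)+W(y,z)\qquad\text{whenever }y\ge\min\{x,z\}.
\end{equation}
For $v<w\le u$ we have $W(u,w)\le W(v,w)-W(v,u)$, so $W$ is finite everywhere. Then \eqref{e:concat} gives $W(w,w)=0$ and $W(u,w)\le-W(w,u)\le0$ for $w\le u$. For $v<w<u$, the choices
\[
(x,y,z)=(v,w,u),\quad(v,u,w),\quad(w,u,v),\quad(u,w,v)
\]
in \eqref{e:concat} are the four inequalities \eqref{e:adm} for $(L_{\theta,\tau},A_{\theta,\tau})$.

It remains to check that $A_{\theta,\tau}$ is decreasing, that is, $W(u,v)\le W(u,w)$ for $v<w<u$. In a chain from $u$ to $v$, let $x_i$ be the first term less than $w$. Since $A$ is decreasing, $\gamma(x_{i-1},x_i)\le\gamma(x_{i-1},w)$, so the first $i$ steps contribute at most $W(u,w)$. The remaining steps contribute at most $W(x_i,v)\le0$.
\end{proof}
In particular, an admissible triple satisfies
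\begin{equation}\label{e:sup}
M=\sup_{\theta\in\mathbb Q\cap(0,1)}L_\theta\le A.
\end{equation}
Indeed, $L_\theta\le M$ and $L_\theta(\theta)=M(\theta)$, so $M$ is the supremum of all the $L_\theta$. By Lemma~\ref{l:basic}, both this supremum and the one in \eqref{e:sup} are continuous on $(0,1)$, and they agree at rational points. Finally, $L_\theta\le A_\theta\le A$.

\subsection{Bounds for the Hausdorff dimension}
The lower bound in \eqref{e:D3} comes from the following estimate.
\begin{proposition}\label{p:Hlower}
For every non-empty $Y\subset\R^d$, we have $\dimH\overline Y\ge H(L_Y,A_Y)$.
\end{proposition}
\begin{proof}
Fix $0<\theta<\lambda\le1$ and $\eps>0$, and put $q(\kappa)=(L_Y(\theta)-A_Y(\kappa))_+$. By monotonicity of $\beta_Y$ in $v$ and continuity of $A_Y$,
\[
\sup_{y\in Y}\beta_Y(y;u,\kappa u-5)\le uA_Y(\kappa)+o(u)\qquad\text{uniformly in }\kappa\in[\theta,1].
\]
Let $u$ be large, let $y\in Y$, and let $P$ be a maximal $2^{-u}$-separated subset of $Y\cap B(y,2^{-\theta u})$. Since $\log\#P\ge uL_Y(\theta)-o(u)$, the uniform probability measure on $P$ gives mass at most $2^{-(q(\kappa)-\eps)u}$ to any ball of radius $11\cdot2^{-\kappa u}$. Choose a maximal $8\cdot2^{-\lambda u}$-separated subset of $P$, and move each atom to a nearest point of this subset. The resulting probability measure $\nu_{y,u}$ satisfies
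\begin{equation}\label{e:nu}
\nu_{y,u}\bigl(B(z,3\cdot2^{-\kappa u})\bigr)\le2^{-(q(\kappa)-\eps)u}\qquad(z\in\R^d,\ \theta\le\kappa\le\lambda).
\end{equation}

Let $u_n=(\lambda/\theta)^nu_0$ and $r_n=2^{-\theta u_n}$, with $u_0$ so large that \eqref{e:nu} applies and $r_{n+1}=2^{-\lambda u_n}\le r_n/2$. Fix $y_0\in Y$, and successively choose $y_{n+1}$ at random according to $\nu_{y_n,u_n}$. The sequence converges to a point $y_\infty\in\overline Y$ with $|y_\infty-y_n|\le2r_n$. Let $\mu$ be the law of $y_\infty$. If two sequences first differ at index $i$, their $i$th terms are at least $8r_i$ apart, so their limits are at least $4r_i$ apart.

Consider a ball $B(z,r)$ with $r=2^{-\kappa u_n}$ and $\theta\le\kappa\le\lambda$; every $r\le r_0$ has this form. All sequences with limit in this ball share the terms $y_0,\dots,y_n$ and have $y_{n+1}\in B(z,3r)$. By \eqref{e:nu} and the identity $\sum_{i<n}u_i=\theta(u_n-u_0)/(\lambda-\theta)$,
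\[
-\log\mu(B(z,r))\ge(q(\lambda)-\eps)\sum_{i<n}u_i+(q(\kappa)-\eps)u_n\ge\bigl(H_{\theta,\lambda}(L_Y,A_Y)-C\eps\bigr)\kappa u_n-O(1),
\]
where $C$ depends only on $\theta$ and $\lambda$. Apply the mass distribution principle and let $\eps\to0$.
\end{proof}
For the upper bound we prune a Frostman measure.
\begin{proposition}\label{p:Hupper}
If $F\subset\R^d$ is non-empty and compact, then $\dimH F\le M_F(\theta)+\theta\dimP F$ for all $\theta\in(0,1)$.
\end{proposition}
\begin{proof}
We may assume that $\dimH F>0$. Let $0<h'<\dimH F$ and $p'>\dimP F$. Then $F$ is a countable union of compact sets of upper box dimension less than $p'$, and one of these, say $E$, has $\dimH E>h'$. By Frostman's lemma, $E$ carries a probability measure $\mu$ with $\mu(B(x,r))=O(r^{h'})$.

Let $\mathcal D$ be the family of half-open dyadic cubes $Q$ of side length $|Q|\le1$ which meet $E$. Since $\dimuB E<p'$, there is $\delta>0$ with $\delta\sum_{Q\in\mathcal D}|Q|^{p'}=1/2$. Let $Q_1,Q_2,\dots$ list each cube of $\mathcal D$ infinitely often. Starting with $Y_0=E$, put $Y_n=Y_{n-1}\setminus Q_n$ if $\mu(Y_{n-1}\cap Q_n)<\delta|Q_n|^{p'}$, and $Y_n=Y_{n-1}$ otherwise. Each cube removes mass at most once, so $Y=\bigcap_nY_n$ has $\mu(Y)\ge1/2$.

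A cube $Q\in\mathcal D$ which meets $Y$ was never removed, so $\mu(Y\cap Q)\ge\delta|Q|^{p'}$. Comparing with the Frostman bound gives $\beta_Y(y;u,\theta u)\ge(h'-\theta p')u-O(1)$ for all $y\in Y$. Hence $M_F(\theta)\ge h'-\theta p'$.
\end{proof}
We will twice use a standard consequence of the Baire category theorem: for non-empty compact $K$,
\begin{equation}\label{e:baire}
\dimMB K\ge\inf\{\dimlB(K\cap U):U\text{ open},\ K\cap U\ne\varnothing\}.
\end{equation}

\begin{proof}[Proof of necessity in Theorems~\ref{t:pair}, \ref{t:triple} and \ref{t:all}]
Let $(L,M,A)=(L_F,M_F,A_F)$. The pair $(L,A)$ is admissible by Lemma~\ref{l:pair}, and $L\le M$ by definition. Fix $\theta$ and choose $Y_n\subset F$ with $\tau_n=L_{Y_n}(\theta)$ increasing to $M(\theta)$. Since $A_{Y_n}\le A$, Lemmas~\ref{l:pair} and \ref{l:chain} give
\[
L_{\theta,\tau_n}\le L_{Y_n}\le M,\qquad A_{Y_n}\le A_{\theta,\tau_n}.
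\]
The sum along any chain is continuous and increasing in $\tau$, so $W_{\theta,\tau_n}$ increases pointwise to $W_{\theta,M(\theta)}$. Thus $L_\theta\le M$, and the triple is admissible.

Now suppose that $F$ is compact. The functional $H$ is increasing in its first argument and decreasing in its second, so Proposition~\ref{p:Hlower} gives $\dimH F\ge H(L_{\theta,\tau_n},A_{\theta,\tau_n})$. Here $L_{\theta,\tau_n}\to L_\theta$ pointwise, and $A_{\theta,\tau_n}\to A_\theta$ uniformly because these functions are $d$-Lipschitz. Each $H_{\theta',\lambda}$ is continuous under such convergence, so $\dimH F\ge H(L_\theta,A_\theta)$. With Proposition~\ref{p:Hupper} this proves \eqref{e:D3}.

If $Y\subset F$ and an open set $U$ meets $\overline Y$, then $U$ contains a ball centred in $Y$, so $\dimlB(\overline Y\cap U)\ge L_Y(\theta)$ for every $\theta$. By \eqref{e:baire}, $\dimMB F\ge M(0)$. The identity $\dimuB F=A(0)$ was recalled above, and the other inequalities in \eqref{e:D1} and \eqref{e:D2} are standard consequences of the definitions.
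\end{proof}

\section{Labelled trees}\label{s:tree}
Put $t_j=6j^2$, and let $\xi_i$ be the fractional part of $i\sqrt2$.

\subsection{Realizing a tree as a set}
A \emph{labelled tree} $T$ is a rooted tree in which every vertex has between $1$ and $16$ children and every edge has a \emph{slope} in $[0,d]$. Let $\partial T$ be the set of \emph{rays}, that is, infinite paths from the root. For $\omega\in\partial T$ and $j\ge0$, let $\omega|_j$ be its vertex of generation $j$; its \emph{$j$th edge} joins $\omega|_j$ to $\omega|_{j+1}$. Let $g_\omega\colon[0,\infty)\to[0,\infty)$ be the continuous function with $g_\omega(0)=0$ whose slope on $[t_j,t_{j+1}]$ is that of the $j$th edge.

Write $\mathbf0=(0,\dots,0)$ and $\mathbf1=(1,\dots,1)\in\R^d$. Give the edges leaving each vertex distinct \emph{tags} in $\{\mathbf0,\mathbf1\}^4$. We define digit sets $D_i(\omega)\subset\{0,1\}^d$ as follows. If the $j$th edge of $\omega$ has slope $s$, then
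\[
D_i(\omega)=\{0,1\}^{\lfloor s+\xi_i\rfloor}\times\{0\}^{d-\lfloor s+\xi_i\rfloor}\qquad(t_j<i\le t_{j+1}-6).
\]
The next six digit sets are singletons, which spell the tag of this edge followed by $\mathbf0,\mathbf1$. Set
\[
K_\omega=\Bigl\{\sum_{i\ge1}2^{-i}z_i:z_i\in D_i(\omega)\Bigr\},\qquad F_T=\bigcup_{\omega\in\partial T}K_\omega.
\]
The permitted digit sequences form a closed set, so $F_T$ is compact. A \emph{subtree} $S$ is a non-empty union of rays of $T$. It inherits the slopes and tags, so $F_S\subset F_T$.
\begin{proposition}\label{p:real}
There is an increasing function $\rho(x)=o(x)$, depending only on $d$, such that the following hold for $F=F_T$.
\begin{enumerate}
\item If $x\in K_\omega$, $t_j\le v\le t_{j+1}$ and $u\ge v$, then
\begin{align*}
\beta_F(x;u,v)&\le\max\{g_{\omega'}(u)-g_{\omega'}(v):\omega'|_j=\omega|_j\}+\rho(u-v),\\
\beta_F(x;u,v)&\ge\max\{g_{\omega'}(u)-g_{\omega'}(v):\omega'|_{j+1}=\omega|_{j+1}\}-\rho(u-v).
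\end{align*}
\item If every vertex has an outgoing edge of slope at least $s$, then $\dimL F\ge s$.
\item We have $\log N_{2^{-u}}(F)=\max_\omega g_\omega(u)+o(u)$, and
\[
\dimH F=\sup_\omega\liminf_{u\to\infty}\frac{g_\omega(u)}u,\qquad\dimP F=\sup_\omega\limsup_{u\to\infty}\frac{g_\omega(u)}u.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
At the cost of a bounded error, assume that $u$ and $v$ are integers. By equidistribution of the irrational rotation, $\sum_{i\in I}\lfloor s+\xi_i\rfloor=s\#I+o(\#I)$ uniformly over $s\in[0,d]$ and intervals $I$ of integers. Since $[v,u]$ meets $O(1+\sqrt{u-v})$ of the intervals $[t_k,t_{k+1}]$, for each $\eps>0$ there is $C_\eps$ such that for all rays,
\begin{equation}\label{e:digits}
\Bigl|\log\prod_{v<i\le u}\#D_i(\omega)-\bigl(g_\omega(u)-g_\omega(v)\bigr)\Bigr|\le\eps(u-v)+C_\eps.
\end{equation}

For $j\ge1$, every permitted word of length $t_j$ ends in $\mathbf0,\mathbf1$, so distinct such words describe cubes at distance at least $3\cdot2^{-t_j}$. These words determine $\omega|_j$ through the tags. Hence $B(x,2^{-v})$ meets $K_{\omega'}$ only if $\omega'|_j=\omega|_j$. Among these rays there are $2^{O(1+\sqrt{u-v})}$ possibilities for $(D_i(\omega'))_{i\le u}$. The ball meets $O(1)$ dyadic cubes of side length $2^{-v}$, so \eqref{e:digits} gives the upper bound in (i).

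Next suppose that $D_i(\omega)\subset D_i(\omega')$ for all $i\le v$. Keeping the first $v$ digits of $x$ and choosing the others from the sets $D_i(\omega')$ produces points of $K_{\omega'}\cap B(x,2^{-v})$. By \eqref{e:digits},
\begin{equation}\label{e:switch}
\beta_F(x;u,v)\ge g_{\omega'}(u)-g_{\omega'}(v)-\rho(u-v).
\end{equation}
This gives the lower bound in (i).

For (ii), if $v\le t_{j+1}-6$, let $\omega'$ follow $\omega$ to generation $j$ and then always take a steepest edge. The digit sets increase with the slope, so \eqref{e:switch} applies. If $v>t_{j+1}-6$, do the same from generation $j+1$. In both cases $g_{\omega'}(u)-g_{\omega'}(v)\ge s(u-v)-6d$.

The covering estimate in (iii) follows from (i) with $v=0$ and \eqref{e:switch}. Choosing digits independently and uniformly gives a measure on $K_\omega$ for which all balls of radius $2^{-u}$ have mass at most $2^{-g_\omega(u)+o(u)}$. This proves the lower bounds for $\dimH F$ and $\dimP F$.

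For the upper bounds, the set $E_j=\bigcup\{K_\omega:g_\omega(t_j)\le st_j\}$ is covered by $2^{st_j+o(t_j)}$ cubes of side length $2^{-t_j}$, since generation $j$ has at most $16^j$ vertices. If $s$ exceeds the first supremum in (iii), each point of $F$ lies in infinitely many $E_j$, so $\dimH F\le s$. If $s$ exceeds the second, then $F=\bigcup_n\bigcap_{j\ge n}E_j$. Each intersection has upper box dimension at most $s$ because $t_{j+1}/t_j\to1$, so $\dimP F\le s$.
\end{proof}

\subsection{Planting an admissible pair}
Let $f$ be increasing and $d$-Lipschitz. A path from generation $j$ to generation $k\le\infty$ has \emph{profile} $f$ if its edge leaving generation $i$ has slope $(f(t_{i+1})-f(t_i))/(t_{i+1}-t_i)$ for $j\le i<k$.

Let $(L,A)$ be admissible. A \emph{block} from generation $j$ to generation $k>j$ is a path with profile
\[
f_{j,k}(w)=\bigl(\hat L(t_k,t_j)-\hat A(t_k,w)\bigr)_+\qquad(t_j\le w\le t_k).
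\]
This function increases from $0$ to $\hat L(t_k,t_j)$. It provides the branching required by $L$, as late as $A$ permits. By \eqref{e:hat}, for $t_j\le w\le w'\le t_k$,
\begin{equation}\label{e:block}
f_{j,k}(w)\le\hat L(w,t_j),\qquad f_{j,k}(w')-f_{j,k}(w)\le\hat A(w',w).
\end{equation}

Put $e(j)=\lfloor j/\xi_{j+1}\rfloor+1>j$. Then $t_j/t_{e(j)}-\xi_{j+1}^2\to0$, so
\begin{equation}\label{e:gaps}
\{j:t_j/t_{e(j)}\in I\}\text{ has bounded gaps for every non-empty open interval }I\subset(0,1).
\end{equation}
To \emph{plant $(L,A)$} at a vertex of generation $j$, attach two new blocks to it, ending in generations $j+1$ and $e(j)$. Then do the same at every new vertex, and continue indefinitely. Each new vertex has two or three children. Since blocks are finite, a ray which stays in a planting enters infinitely many blocks.
\begin{lemma}\label{l:plant}
Suppose that a ray $\omega$ enters a planting of $(L,A)$ at generation $j_0$ and stays in it. Write $g=g_\omega$.
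\begin{enumerate}
\item If $\omega$ enters a block at generation $j\ge j_0$, then $g(t_k)-g(t_j)\le\hat L(t_k,t_j)\le L(0)(t_k-t_j)$ for all $k\ge j$.
\item If $j_0\le i\le k$, then $g(t_k)-g(t_i)\le\hat A(t_k,t_i)$.
\item We have $\liminf_{u\to\infty}g(u)/u\le H(L,A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
From generation $j$ onwards the ray is a concatenation of initial segments of blocks. Summing the first inequality in \eqref{e:block} and using \eqref{e:hat} and \eqref{e:lin} gives (i).

For (ii), let $j$ be the first generation in $[i,k]$ at which $\omega$ enters a block, or $j=k$ if there is none. By \eqref{e:block}, (i) and \eqref{e:hat},
\[
g(t_k)-g(t_i)\le\hat A(t_j,t_i)+\hat L(t_k,t_j)\le\hat A(t_k,t_i).
\]

For (iii), let $j_0<j_1<\cdots$ be the generations at which $\omega$ enters a block. Put $v_n=t_{j_n}$, and let $s_n$ be the average slope of $g$ on $[v_n,v_{n+1}]$. For $n\ge1$, suppose the block entered at generation $j_n$ ends in generation $k$, and put $\theta=v_n/t_k$ and $\lambda=v_{n+1}/t_k$. Then $s_n=(L(\theta)-A(\lambda))_+/(\lambda-\theta)$. By the definition of $H_{\theta,\lambda}$ there is $w_n\in[v_n,v_{n+1}]$ with $s_nv_n+f_{j_n,k}(w_n)\le H(L,A)w_n$. Hence
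\[
g(w_n)\le H(L,A)w_n+g(v_n)-s_nv_n+O(\sqrt{w_n}).
\]
If (iii) fails, there is therefore $\eps>0$ such that $s_n\le g(v_n)/v_n-\eps$ for all large $n$. This is impossible, since $g(v_n)-g(v_0)=\sum_{i<n}s_i(v_{i+1}-v_i)$ gives $\limsup_ng(v_n)/v_n\le\limsup_ns_n\le d$.
\end{proof}

\section{Attaining the spectra and the dimensions}\label{s:suff}
Fix an admissible triple $(L,M,A)$ and numbers satisfying \eqref{e:D1}, \eqref{e:D2} and the upper bound in \eqref{e:D3}. The lower bound in \eqref{e:D3} is not needed until \S\ref{ss:dims}. Letting $\theta\to0$, we have
\begin{equation}\label{e:order}
\max\{l,m,h\}\le M(0)\le c\le\min\{p,b\}\le\max\{p,b\}\le A(0)\le\alpha.
\end{equation}

\subsection{The construction}
Let $k_1=2$ and $k_{n+1}=k_n^3$, and put $a_n=t_{k_n}$ and $a_n'=t_{k_n^2}$. Thus $a_n/a_n'\to0$ and $a_n'/a_{n+1}\to0$. Let $f_*$ be the continuous function which equals $hw$ for $w\in[0,a_1]$, has slope $p$ on $[a_n,a_n']$, and equals $\max\{f_*(a_n'),hw\}$ for $w\in[a_n',a_{n+1}]$. It is increasing and $p$-Lipschitz, with $hw\le f_*(w)\le pw$, and
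\begin{equation}\label{e:fstar}
\frac{f_*(a_n)}{a_n}\to h,\qquad\frac{f_*(a_n')}{a_n'}\to p,\qquad\frac{f_*(a_n'/\theta)-f_*(a_n')}{a_n'/\theta}\to(h-\theta p)_+\le M(\theta).
\end{equation}

Let $(\theta_j)_{j\ge0}$ enumerate $\mathbb Q\cap(0,1)$. Start with a ray $\sigma_0,\sigma_1,\dots$ of slope $0$, called the \emph{spine}, and add the following pieces.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item For each $j\ge0$, plant $(L_{\theta_j},A_{\theta_j})$ at $\sigma_j$.
\item For each $n\ge1$, attach at $\sigma_{k_n}$ a path to generation $k_n^2$ with profile $\hat A(\cdot,a_n)$.
\item For each $j\ge2$, attach at $\sigma_j$ a path of slope $b$ to generation $j^2$.
\item Attach at the root a ray $\omega_m$ of slope $m$.
\item Attach at the root a ray $\omega_*$ with profile $f_*$.
\item A \emph{delayed path} from generation $j\ge2$ has slope $0$ until generation $j^2$, and then slope $c$ until it ends in generation $j^4$. Attach a delayed path at $\sigma_2$, then at every new vertex, and continue indefinitely.
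\end{enumerate}
Call the result the \emph{core}. Now plant $(L,A)$ at every vertex of the core. This gives a labelled tree $T$, since every vertex has between $1$ and $8$ children.

Finally, obtain $T'$ from $T$ by changing the slopes of the edges leaving generation $2^i$, for each $i\ge1$:
\begin{itemize}
\item if $i\equiv0\pmod3$, all these slopes become $\alpha$;
\item if $i\equiv1\pmod3$, they all become $m$;
\item if $i\equiv2\pmod3$, they become $l$, except that the edge of $\omega_m$ keeps slope $m$.
\end{itemize}
Our set is $F=F_{T'}$. For a subtree $S$ of $T$, let $F[S]\subset F$ be the set given by the corresponding subtree of $T'$.

Below, $K_\omega$ is formed using $T'$, but $g_\omega$ and all slopes refer to $T$ unless stated otherwise. The changes of slope alter $g_\omega(u)$ by $O(\sqrt u)$, uniformly in $\omega$. Consequently Proposition~\ref{p:real}(iii) still holds for $F$ and each $F[S]$, and so does Proposition~\ref{p:real}(i) with $o(u)$ in place of $\rho(u-v)$. We may also move $u$ and $v$ by a bounded number of generations: this changes $g_\omega(u)-g_\omega(v)$, and $\hat\varphi(u,v)$ for any fixed continuous $\varphi$, by $o(u)$.

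\subsection{Computing the spectra}
\begin{proposition}\label{p:spectra}
We have $(L_F,M_F,A_F)=(L,M,A)$.
\end{proposition}
\begin{proof}
\emph{The Assouad spectrum.} We claim that every ray satisfies
\begin{equation}\label{e:Abound}
g_\omega(t_k)-g_\omega(t_i)\le\hat A(t_k,t_i)\qquad(i\le k).
\end{equation}
For a segment inside one planting this is Lemma~\ref{l:plant}(ii), since $A_\theta\le A$. Inside (C2) it follows from \eqref{e:hat}. Inside (C3)--(C6) all slopes are at most $A(0)$, and it follows from \eqref{e:lin}. Adding an initial stretch of the spine preserves the bound because $A$ is decreasing. This covers all segments in the core and all segments outside it. A segment which leaves the core at generation $j$ gains at most $\hat A(t_j,t_i)+\hat L(t_k,t_j)\le\hat A(t_k,t_i)$, by Lemma~\ref{l:plant}(i) and \eqref{e:hat}.

Thus \eqref{e:Abound} holds, and $A_F\le A$ by Proposition~\ref{p:real}(i). The paths (C2), with $v=a_n$ and $u=a_n/\theta$, give $A_F(\theta)\ge A(\theta)$.

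\emph{Lower bounds for $L_F$ and $M_F$.} Fix $\theta$ and a small $\eps>0$. Let $u$ be large, $x\in K_\omega$ and $t_j\le\theta u\le t_{j+1}$. By \eqref{e:gaps} there is $i$ with $j<i\le j+O(1)$ and $\theta+\eps<t_i/t_{e(i)}<\theta+2\eps$. In particular $t_{e(i)}\le u$. Consider a ray which follows $\omega$ to generation $i$ and then follows the $(L,A)$-block to generation $e(i)$. Proposition~\ref{p:real}(i) gives, uniformly in $x$,
\[
\beta_F(x;u,\theta u)\ge\hat L(t_{e(i)},t_i)-o(u)\ge\frac{\theta u}{\theta+2\eps}L(\theta+2\eps)-o(u).
\]
Hence $L_F\ge L$. The same argument, in the subtree formed by the rays which stay in the $j$th planting of (C1), gives a subset $Y\subset F$ with $L_Y\ge L_{\theta_j}$. By \eqref{e:sup}, $M_F\ge M$.

\emph{Upper bounds for $L_F$ and $M_F$.} Let $Y\subset F$ be non-empty. First suppose that there is $x\in Y\cap K_\omega$ for some ray $\omega$ which leaves the core. There are infinitely many $j$ at which $\omega$ enters an $(L,A)$-block outside the core. Every ray through $\omega|_{j+1}$ enters the same block and stays in the same planting. By Lemma~\ref{l:plant}(i) and Proposition~\ref{p:real}(i), with $u=t_{j+1}/\theta$,
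\[
\beta_Y(x;u,\theta u)\le\beta_F(x;u,\theta u)\le uL(\theta)+o(u).
\]
Thus $L_Y\le L\le M$. Taking $Y=F$ shows that $L_F=L$.

Otherwise $Y\subset F[S]$, where $S$ is the union of the rays contained in the core. We now apply Proposition~\ref{p:real}(i) to $S$. At least one of the following cases occurs.
\begin{itemize}
\item $Y$ meets $K_\omega$ for a ray which stays in a planting (C1). The preceding argument gives $L_Y\le L_{\theta_j}\le M$ for the corresponding $j$.
\item $Y$ meets $K_{\omega_m}$ or $K_{\omega_*}$. These rays do not branch in $S$ after the root. So $L_Y(\theta)\le m(1-\theta)$ or, by \eqref{e:fstar}, $L_Y(\theta)\le(h-\theta p)_+$. Both bounds are at most $M(\theta)$.
\item $Y$ meets $K_\omega$ for a ray which stays in (C6). There are infinitely many $j$ at which $\omega$ enters a delayed path. All edges of $S$ descending from $\omega|_{j+1}$ then have slope $0$ until generation $j^2$, so $L_Y=0$.
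\item $Y\subset K_\omega$, where $\omega$ is the spine. Then $Y$ has box dimension $0$, so $L_Y=0$.
\end{itemize}
Therefore $M_F\le M$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{t:pair} and \ref{t:triple}]
Given an admissible triple, take $l=m=h=0$, $c=p=b=\bar b=A(0)$ and $\alpha=d$. These values are allowed by \eqref{e:sup}, so Proposition~\ref{p:spectra} proves Theorem~\ref{t:triple}. If $(L,A)$ is admissible, then so is $(L,L,A)$, by Lemma~\ref{l:chain}(i) with $(L',A')=(L,A)$. This proves Theorem~\ref{t:pair}.
\end{proof}

\subsection{Computing the dimensions}\label{ss:dims}
\begin{proof}[Proof of sufficiency in Theorem~\ref{t:all}]
We now also assume the lower bound in \eqref{e:D3}. Since $L(\theta)\le M(\theta)=L_\theta(\theta)$ and $A_\theta\le A$, we have
\[
H_{\theta,\lambda}(L,A)\le H_{\theta,\lambda}(L_\theta,A_\theta)\le h,\qquad\theta m\le\frac{\theta M(\theta)}{1-\theta}\le H_{\theta,1}(L_\theta,A_\theta)\le h.
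\]
Hence $m\le h$, and every pair $(L',A')$ planted in $T$ satisfies $H(L',A')\le h$ and $L'(0)\le M(0)$.

\emph{Hausdorff and packing dimensions.} The table bounds the lower and upper limits of $g_\omega(u)/u$ for each type of ray, using \eqref{e:fstar} and Lemma~\ref{l:plant}.
\[
\begin{array}{l|ccccc}
&\text{spine}&\omega_m&\omega_*&\text{stays in (C6)}&\text{stays in a planting}\\\hline
\liminf&0&m&h&0&\le h\\
\limsup&0&m&p&\le c&\le M(0)
\end{array}
\]
By Proposition~\ref{p:real}(iii) and \eqref{e:order}, $\dimH F=h$ and $\dimP F=p$.

\emph{Modified lower box dimension.} Each of the first four columns of the table determines a subtree, and so does each individual planting. The resulting countably many sets $F[S]$ cover $F$. Each has lower box dimension at most $c$, by Proposition~\ref{p:real}(iii), Lemma~\ref{l:plant}(i) and \eqref{e:order}. Thus $\dimMB F\le c$.

Conversely, let $S$ be the union of the rays which stay in (C6), and fix $\omega\in\partial S$, $x\in K_\omega$ and $v\ge0$. For large $k$, follow $\omega$ to generation $j=\lceil k^{1/4}\rceil$ and then follow the delayed path attached there. This gives
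\[
\beta_{F[S]}(x;t_k,v)\ge c(t_k-t_{j^2})-o(t_k)=ct_k-o(t_k).
\]
By \eqref{e:baire}, $\dimMB F\ge\dimMB F[S]\ge c$.

\emph{Box dimensions.} We have $\dimuB F=A(0)=\bar b$. The path (C3) with $j=\lceil\sqrt k\rceil$ gives $\max_\omega g_\omega(t_k)\ge bt_k-o(t_k)$, so $\dimlB F\ge b$.

For the reverse inequality, suppose that $t_j\le a_{n+1}$ and $\omega|_j$ is in the core. Then $g_\omega(t_j)\le bt_j+da_n'$. Indeed, the paths (C2) make no gain between $a_n'$ and $a_{n+1}$, the ray $\omega_*$ has slope at most $h\le b$ there, and in all other cases $g_\omega(t_j)\le bt_j$. A ray which leaves the core at generation $j$ gains at most $L(0)(a_{n+1}-t_j)\le b(a_{n+1}-t_j)$ between $t_j$ and $a_{n+1}$. So $\max_\omega g_\omega(a_{n+1})\le ba_{n+1}+da_n'$, and $\dimlB F\le b$.

\emph{Assouad, modified lower and lower dimensions.} Here we apply Proposition~\ref{p:real} directly to $T'$, with the error $\rho(u-v)$. By \eqref{e:Abound}, \eqref{e:D1} and \eqref{e:order}, all slopes of $T'$ are at most $\alpha$, so $\dimA F\le\alpha$. All slopes of $\omega_m$ in $T'$ are at least $m$, so $\dimML F\ge\dimL K_{\omega_m}\ge m$. Every vertex of $T'$ has an outgoing edge of slope at least $l$, because an $(L,A)$-block of length one has slope $\hat L(t_{j+1},t_j)/(t_{j+1}-t_j)\ge l$ and all altered slopes are at least $l$. Hence $\dimL F\ge l$.

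Finally, take $j=2^i$ and $(u,v)=(t_{j+1},t_j)$, so that $u-v\to\infty$. Up to an error $o(u-v)$, the number $\beta_F(x;u,v)$ equals $\alpha(u-v)$ for all $x\in F$ when $i\equiv0$, and equals $m(u-v)$ for all $x\in F$ when $i\equiv1\pmod3$. When $i\equiv2$, it equals $l(u-v)$ for $x\in K_\omega$ with $\omega$ the spine. These facts give, respectively, $\dimA F\ge\alpha$, then $\dimL Y\le m$ for every non-empty $Y\subset F$, and $\dimL F\le l$.
\end{proof}

\section{Modified lower spectra and uniform sets}\label{s:add}
\subsection{Classification of modified lower spectra}
Let $A^*(\theta)=d(1-\theta)$, and note that $(\varphi,A^*)$ is admissible exactly when $\varphi\in\mathcal H(d)$. For $\theta\in(0,1)$ and $s\in[0,d]$, put $\kappa=(d-s(1-\theta))/\theta\ge d$ and define a continuous function on $(0,1]$ by
\[
\psi_{\theta,s}(\lambda\theta^n)=s(1-\theta^n)+\theta^n(d-\kappa\lambda)_+\qquad(\theta\le\lambda\le1,\ n\ge0).
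\]
\begin{lemma}\label{l:psi}
The function $\psi=\psi_{\theta,s}$ belongs to $\mathcal H(d)$.
\end{lemma}
\begin{proof}
Each affine piece of $\psi$, extended to $0$, has value at most $s(1-\theta^n)+\theta^nd\le d$ there. Hence $(d-\psi(x))/x$ is decreasing, which is the second inequality in \eqref{e:H}.

The function $\chi(x)=-\psi'(e^{-x})$ has period $\ln(1/\theta)$. It vanishes on an initial segment of each period and equals $\kappa$ on the rest. Therefore $\Phi(z)=\int_0^z(\chi(x+y)-\chi(x))\,dx\ge0$ for all $y,z\ge0$. Integrating by parts,
\[
e^y\bigl(\psi(e^{-y-z})-\psi(e^{-y})\bigr)-\psi(e^{-z})=\int_0^ze^{-x}\Phi'(x)\,dx=e^{-z}\Phi(z)+\int_0^ze^{-x}\Phi(x)\,dx\ge0.
\]
This is the first inequality in \eqref{e:H}.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{t:mod}]
Lemma~\ref{l:pair} shows that (i) implies (ii). If $\varphi\in\mathcal H(d)$ and $\theta\le\lambda<1$, the two inequalities in \eqref{e:H} give
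\[
\varphi(\lambda\theta^n)\ge\frac{1-\theta^n}{1-\theta}\varphi(\theta)+\theta^n\varphi(\lambda),\qquad\varphi(\lambda)\ge d-\frac\lambda\theta\bigl(d-\varphi(\theta)\bigr).
\]
So $\varphi$ satisfies (iii). This condition is preserved by suprema, and hence (ii) implies (iii).

Assume (iii), fix $\theta$, and put $s=M(\theta)/(1-\theta)$. Taking $\lambda=\theta$ in \eqref{e:mod} gives $M(\theta^n)\ge s(1-\theta^n)$ for $n\ge1$, so $s\le d$. For $\theta\le\lambda<1$ and $n\ge0$ we have $M(\lambda\theta^n)\ge\psi_{\theta,s}(\lambda\theta^n)$: this is \eqref{e:mod} if $\kappa\lambda\le d$, and follows from monotonicity otherwise. Also $\psi_{\theta,s}(\theta)=M(\theta)$. With $A=A^*$, Lemmas~\ref{l:psi} and \ref{l:chain}(i) now give $L_\theta\le\psi_{\theta,s}\le M$. Thus $(0,M,A^*)$ is admissible, and Theorem~\ref{t:triple} gives (i).
\end{proof}
\begin{example}\label{x:strict}
Let $0<s<d$. On each interval $[\theta^{n+1},\theta^n]$ the function $\psi_{\theta,s}$ is convex and not affine. So $\psi_{\theta,s}(x)\le s(1-x)$, with equality exactly at the powers of $\theta$. By Theorem~\ref{t:mod}, $M=\max\{\psi_{1/2,s},\psi_{1/3,s}\}$ equals $M_F$ for some $F$. However,
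\[
M(1/6)<5s/6=M(1/2)+\tfrac12M(1/3),
\]
so $M\notin\mathcal H(d)$.
\end{example}
\begin{proof}[Proof of Corollary~\ref{c:mono}]
By \cite[\S3.5]{BCRW}, the two stated conditions hold for every function $\theta\mapsto(1-\theta)\underline{\dim}_{\mathrm L}^\theta Y$, and they imply membership of $\mathcal H(d)$. They are preserved by suprema, which proves necessity. Conversely, Theorem~\ref{t:pair} applied to $(M,A^*)$ gives $F$ with $L_F=M_F=M$. Then
\[
\frac{M(\theta)}{1-\theta}=\underline{\dim}_{\mathrm L}^\theta F\le\underline{\dim}_{\mathrm{ML}}^\theta F\le\dimML^\theta F=\frac{M(\theta)}{1-\theta}.\qedhere
\]
\end{proof}

\subsection{Uniform sets}
\begin{proof}[Proof of Theorem~\ref{t:unif}]
By \cite[\S4.1--4.2]{BCRW}, the pairs $(L_F,A_F)$ of uniform sets are exactly those of the form
\[
L(\theta)=\liminf_{u\to\infty}\frac{f(u)-f(\theta u)}u,\qquad A(\theta)=\limsup_{u\to\infty}\frac{f(u)-f(\theta u)}u,
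\]
where $f$ is increasing and $d$-Lipschitz on $[0,\infty)$. Splitting $[\lambda\theta u,u]$ at $\theta u$ gives \eqref{e:unif}, and admissibility is Lemma~\ref{l:pair}.

Conversely, suppose that $(L,A)$ is admissible and satisfies \eqref{e:unif}. For $a>0$, let $f_a(w)=\hat A(w,a)$ if $w\ge a$, and $f_a(w)=-\hat L(a,w)$ if $w\le a$. In each of the cases $a\le v$, $v\le a\le u$ and $u\le a$, the inequalities \eqref{e:hat} and \eqref{e:unif} give
\[
\hat L(u,v)\le f_a(u)-f_a(v)\le\hat A(u,v)\qquad(0\le v\le u).
\]
In particular $f_a$ is increasing and $d$-Lipschitz.

Let $w_n=2^{n^2}$ for $n\ge1$. Let $(\chi_n)$ be the partition of unity with $\chi_n(w_k)=\delta_{nk}$ whose members are constant on $[0,w_1]$ and affine in $\log w$ on each $[w_k,w_{k+1}]$. Define $f$ by $f(0)=0$ and $f'=\sum_n\chi_nf_{w_n}'$, so that $f$ is increasing and $d$-Lipschitz. For fixed $\theta$ and large $u$, at most three weights are non-zero on $[\theta u,u]$, and they vary there by $o(1)$. Hence
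\[
f(u)-f(\theta u)=\sum_n\chi_n(u)\bigl(f_{w_n}(u)-f_{w_n}(\theta u)\bigr)+o(u).
\]
Up to $o(u)$, this lies between $uL(\theta)$ and $uA(\theta)$. It equals the former at $u=w_n$ and the latter at $u=w_n/\theta$, which completes the proof.
\end{proof}

\end{document}
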